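# Neumann eigenvalues in domains with arbitrary small holes: expansion, exact rate and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Liverani and Ognibene expanded simple Neumann eigenvalues under the removal of Lipschitz holes with uniformly bounded extension operators and vanishing capacity. We prove an expansion for arbitrary closed holes and any multiplicity, assuming only that the removed volume vanishes and the spectrum converges. Its remainder is of optimal order. For interior holes, we show that the exact rate of spectral convergence is volume plus added mass. We also determine all first-order perturbations of the spectrum that such holes can produce.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz domain. A *hole* is any relatively closed set $K\subsetneq\Omega$. Put $\omega=\Omega\setminus K$. Let $\mu_0(\omega)\le\mu_1(\omega)\le\cdots$ be the min-max values of the Neumann Laplacian on $\omega$, and write $\mu_j=\mu_j(\Omega)$. A family of holes $K_\varepsilon$ is **stable** if
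$$|K_\varepsilon|\to0\quad\text{and}\quad \mu_j(\omega_\varepsilon)\to\mu_j\ \text{ for every }j .$$
We usually omit $\varepsilon$. Unlabelled norms are $L^2$ norms.

Let $A$ and $A_\omega$ be the Neumann realizations of $1-\Delta$ on $\Omega$ and $\omega$. Let $a$ be the scalar product of $H^1(\omega)$. For $w\in D(A)$, define $U_w\in H^1(\omega)$ by
$$a(U_w,v)=L_w(v):=\int_\omega(\nabla w\cdot\nabla v+v\Delta w)\qquad(v\in H^1(\omega)),$$
and put $T(w)=a(U_w,U_w)$. For a Lipschitz hole, $L_w(v)=\int_{\partial K}v\,\partial_\nu w$, so $T$ is the torsional rigidity of [FLO1].

Fix an eigenvalue $\mu=\mu_n=\dots=\mu_{n+m-1}>0$ of multiplicity $m$, with eigenspace $E$. Put
$$\delta_j=\mu-\mu_{n+j-1}(\omega)\qquad(1\le j\le m).$$
On $E$ consider the quadratic forms
$$Q(\varphi)=\int_K(|\nabla\varphi|^2-\mu\varphi^2),\qquad \Lambda=T+Q .$$
We write $\beta_1\ge\dots\ge\beta_m$ for the eigenvalues of a quadratic form on $E$ relative to the $L^2(\Omega)$ product.

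### 1.1. Known results

The main theorem of [FLO1] (Theorem 2.4) states that, for $m=1$ and $\|\varphi\|=1$,
$$\delta_1=T(\varphi)+Q(\varphi)+o(T(\varphi))+o(Q(\varphi)).\tag{1}$$
It has two hypotheses.

* **(H)** The holes are closures of Lipschitz open sets compactly contained in $\Omega$, $|K_\varepsilon|\to0$, and there are uniformly bounded extension operators $H^1(\omega_\varepsilon)\to H^1(\Omega)$. This implies stability [RT].
* **(Cap)** The Sobolev capacity of $K_\varepsilon$ tends to zero.

The sequel [FLO2] treats multiple eigenvalues for one Lipschitz hole $x_0+\varepsilon\Sigma$ (a disc if $N=2$), with error $o(\varepsilon^N)$. See [HLWZ, §4.1] for rescaled smooth holes in manifolds.

The abstract theorems of [KT, BS, BORS] reduce eigenvalue shifts to a finite-dimensional problem, up to remainders that have to be estimated in each application. The most general, [BORS], assumes spectral stability and allows multiplicity. I do not claim this reduction as new.

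For conductivity inclusions of bounded contrast, Capdeboscq and Vogelius [CV1] represent the voltage perturbation, at the scale of the volume, by a polarization measure. Optimal bounds of Hashin–Shtrikman type are in [Li, CV2, GKV]. Extensions allow unbounded but integrable contrast [CO], or any contrast for inclusions of small diameter [NV]. They do not cover general holes or cracks, for which the volume is the wrong scale.

### 1.2. New results

Define
$$G(w)=T(w)+\int_K(|\nabla w|^2+w^2),\qquad \eta=\eta(K)=\sup_{\|Aw\|\le1}G(w)^{1/2}.$$

**Theorem 1 (arbitrary holes).**

**(a)** A family of holes is stable if and only if $\eta\to0$.

**(b)** There are $\eta_0,C>0$, depending only on $\Omega$ and $\mu$, such that every hole with $\eta\le\eta_0$ satisfies
$$\beta_j(\Lambda-C\eta^2G)\le\delta_j\le\beta_j(\Lambda+C\eta^2G)\qquad(1\le j\le m).\tag{2}$$
In particular, if $m=1$ and $\|\varphi\|=1$, then $|\delta_1-T(\varphi)-Q(\varphi)|\le C\eta^2G(\varphi)$.

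For every normalized $\varphi\in E$ we also have $\|U_\varphi\|\le C\eta\,G(\varphi)^{1/2}$. Moreover, some normalized $\psi$ in the span of the $m$ perturbed eigenfunctions satisfies
$$\|\psi-(\varphi-U_\varphi)\|_{H^1(\omega)}\le C\Big(\|U_\varphi\|+\int_K\varphi^2\Big).$$

**(c)** For a stable family of compact holes satisfying (Cap), $\|U_\varphi\|^2=o(T(\varphi))$, and (1) holds if $m=1$. Neither regularity nor extension operators are needed.

**(d)** For each $N\ge3$ there is an example satisfying (H), with $m=1$, in which (1) is false and $\delta_1-\Lambda(\varphi)\ge c\,\eta^2G(\varphi)>0$.

Thus (b) and (c) contain the main theorem of [FLO1]. By (d), its remainder must change once (Cap) is dropped, and the order of the remainder in (2) cannot be improved.

The next two theorems replace $T$ by quantities that do not depend on the eigenfunction. Let $K\subset\mathbb R^N$ be compact and let $P$ be a harmonic polynomial. For $v\in H^1(\mathbb R^N\setminus K)$ put
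$$\ell_P(v)=\int_{\mathbb R^N\setminus K}\operatorname{div}(vX),$$
where $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ equals $\nabla P$ near $K$. Such an integral depends only on $v$ and $X$ near $K$. Set
$$\tau_K(P)=\sup_v\big(2\ell_P(v)-\|\nabla v\|^2\big),\qquad M_K(P)=\tau_K(P)+\int_K|\nabla P|^2 .$$
These numbers will be finite whenever we use them. On linear functions $P=\xi\cdot x$ we regard $\tau_K$ and $M_K$ as matrices. Then $\tau_K$ is the added mass matrix of hydrodynamics. Put
$$\rho(K)=\operatorname{tr}M_K=N|K|+\operatorname{tr}\tau_K .$$
Fix a compact set $Z\subset\Omega$.

**Theorem 2 (exact rate).** There are $k\in\mathbb N$ and $c,C>0$, depending only on $\Omega$ and $Z$, such that every stable family $K_\varepsilon\subset Z$ satisfies, for small $\varepsilon$,
$$c\,\rho(K_\varepsilon)\le\max_{j\le k}\big(\mu_j-\mu_j(\omega_\varepsilon)\big)\le\max_{j\le k}\big|\mu_j-\mu_j(\omega_\varepsilon)\big|\le C\rho(K_\varepsilon).$$

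So $\rho$ plays the role that capacity plays for Dirichlet holes. The form $\Lambda$ has no sign, but its leading order can never cancel for all of the first $k$ eigenvalues.

Let $\mathcal C$ be the set of pairs $(t,M)$, with $M$ a symmetric matrix, such that either $t=0$ and $M\ge0$, or
$$t>0,\qquad M\ge tI,\qquad t\operatorname{tr}M^{-1}\le N-1 .$$
An **admissible pair** consists of a finite measure $\theta$ and a matrix-valued measure $M$ on $Z$ such that $\operatorname{tr}M(Z)=1$ and $(\theta(Y),M(Y))\in\mathcal C$ for all Borel sets $Y$.

**Theorem 3 (classification).**

**(a)** Every stable sequence $K_\varepsilon\subset Z$ with $\rho(K_\varepsilon)>0$ has a subsequence and an admissible pair such that, for all eigenvalues $\mu$ simultaneously,
$$\frac{\delta_j}{\rho(K_\varepsilon)}\to\beta_j(\Lambda_{\theta,M}),\qquad \Lambda_{\theta,M}(\varphi)=\int\nabla\varphi\cdot dM\,\nabla\varphi-\mu\int\varphi^2\,d\theta .\tag{3}$$

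**(b)** Conversely, every admissible pair occurs in (3) for some stable sequence. Its holes can be taken to be finite unions of disjoint ellipsoids in any prescribed neighbourhood of $Z$.

We also obtain two explicit expansions. A **shape** is a compact subset $\Sigma$ of the open ball $B_1$ such that $B_2\setminus\Sigma$ satisfies the Poincaré–Wirtinger inequality. Lipschitz bodies with connected complement are shapes, and so are cracks such as segments in the plane. Since $\ell_P$ vanishes on functions that are constant near $\Sigma$, $M_\Sigma$ is finite.

**Theorem 4 (clouds of holes).** Let $K_\varepsilon=\bigcup_i(x_i+r_i\Sigma_i)$ be a finite union, with the $\Sigma_i$ taken from a fixed finite list of shapes. Suppose that the balls $B(x_i,\kappa r_i)$ are disjoint and contained in $Z$, where $\kappa=\kappa_\varepsilon\to\infty$. Then the family is stable and
$$\delta_j=\beta_j\Big(\sum_ir_i^N\big[\nabla\varphi(x_i)\cdot M_{\Sigma_i}\nabla\varphi(x_i)-\mu|\Sigma_i|\varphi(x_i)^2\big]\Big)+o\Big(\sum_ir_i^N\Big).$$

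This is a spectral form of Maxwell's dilute formula. It covers the Rauch–Taylor "crushed ice", which (Cap) excludes [FLO1, Remark 2.3].

For a single hole, the form in Theorem 4 has rank at most $N+1$. It therefore gives no leading term for the remaining branches, and neither does [FLO2]. To find these terms, fix $x_0\in\Omega$. Put $E_1=E$ and $E_k=\{\varphi\in E:\varphi=O(|x-x_0|^k)\}$ for $k\ge2$. By analyticity, $E=\bigoplus_kF_k$ with $F_k=E_k\ominus E_{k+1}$.

For $\varphi=\sum\varphi_k$ with $\varphi_k\in F_k$, let $P\varphi$ be the sum over $k$ of the degree-$k$ Taylor terms of $\varphi_k(x_0+\cdot)$. This is a harmonic polynomial. Put
$$\Lambda_0(\varphi)=M_\Sigma(P\varphi)-\mu|\Sigma|\varphi(x_0)^2 .$$

**Theorem 5 (each branch at its own order).** Let $K_\varepsilon=x_0+\varepsilon\Sigma$, with $\Sigma$ a shape. Suppose that $\Lambda_0$ is nondegenerate on $F_{<k}=F_1\oplus\dots\oplus F_{k-1}$. Let $S_k$ be the form on $F_k$ given by the Schur complement of this block in $\Lambda_0|_{F_{<k}\oplus F_k}$. Then each eigenvalue $s\neq0$ of $S_k$, of multiplicity $p$, gives exactly $p$ indices $j$ with
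$$\delta_j=(s+o(1))\,\varepsilon^{N+2k-2}.$$
This describes all $m$ branches if $\Lambda_0$ is nondegenerate on every $F_{<k}$. That condition holds if $|\Sigma|>0$ and either all $\varphi\in E$ vanish at $x_0$, or some $\varphi\in E$ has $\varphi(x_0)\ne0$ and $\nabla\varphi(x_0)=0$.

The planar Dirichlet analogue of Theorem 5 is in [ALM].

## 2. Proof of Theorem 1

### 2.1. A duality estimate

For $w\in D(A)$, the definitions give
$$L_w(v)=-\int_K(\nabla w\cdot\nabla v+v\Delta w)\qquad\text{if }v\in H^1(\Omega),\tag{4}$$
$$w|_\omega-U_w=A_\omega^{-1}\big((Aw)|_\omega\big).\tag{5}$$
Applying (5) to $z\in D(A)$, we get
$$\int_\omega U_w\,Az=a(U_w,z-U_z)=L_w(z)-a(U_w,U_z).\tag{6}$$
As in the Aubin–Nitsche argument, choose $z$ so that $Az$ is $U_w$ extended by zero. Then $G(z)\le\eta^2\|U_w\|^2$. By (4), (6) and the Cauchy–Schwarz inequality,
$$\|U_w\|^2\le\eta^2\Big(T(w)+\int_K(|\nabla w|^2+|\Delta w|^2)\Big).\tag{7}$$
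This holds for every hole. It replaces the compactness argument of [FLO1], which used both (H) and (Cap).

### 2.2. Part (a)

Let $R=A^{-1}$, and let $R'=A_\omega^{-1}\oplus0$ on $L^2(\omega)\oplus L^2(K)$. Write $s_0\ge s_1\ge\cdots$ for the max-min values of a bounded self-adjoint operator. Each $s_j$ is 1-Lipschitz in the operator norm, and $s_j(R')=(1+\mu_j(\omega))^{-1}$.

By (5), $(R-R')Aw$ equals $U_w$ on $\omega$ and $w$ on $K$. Hence $\|R-R'\|\le\eta$, and
$$\big|(1+\mu_j(\omega))^{-1}-(1+\mu_j)^{-1}\big|\le\eta .\tag{8}$$
Also $|K|=G(1)\le\eta^2|\Omega|$. So $\eta\to0$ implies stability.

For the converse, let $\Gamma\ge0$ be the operator with $(\Gamma f,f)=G(Rf)$, so that $\|\Gamma\|=\eta^2$. Expanding $T(Rf)=a(Rf-R'f,Rf-R'f)$ gives
$$G(Rf)=(Rf,f)-2\int_\omega f\,Rf+(R'f,f).$$
Equivalently,
$$R+\Gamma=R'+1_KR+R\,1_K .$$
Since $R$ is compact and $|K|\to0$, we have $\|1_KR\|\to0$. Stability therefore gives $s_j(R+\Gamma)\to s_j(R)$ for every $j$.

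Fix $k$ and a unit vector $f$. Choose a $(k+1)$-dimensional space containing $f$ and the first $k$ eigenfunctions of $A$. On this space the compression of $R$ has trace at least $\sum_{j<k}s_j(R)$. The compression of $\Gamma$ has trace at least $(\Gamma f,f)$. That of $R+\Gamma$ has trace at most $\sum_{j\le k}s_j(R+\Gamma)$. Taking the supremum over $f$,
$$\eta^2\le\sum_{j\le k}s_j(R+\Gamma)-\sum_{j<k}s_j(R)\longrightarrow s_k(R).$$
Letting $k\to\infty$ proves that $\eta\to0$.

### 2.3. Part (b)

The projection argument below is a form of Colin de Verdière's lemma on small eigenvalues; compare [ALM, §2].

Put $\lambda=\mu+1$. By (8), there is $\gamma>0$ such that, for small $\eta_0$, the spectrum of $A_\omega$ in $[\lambda-\gamma,\lambda+\gamma]$ consists exactly of the $m$ eigenvalues $\lambda-\delta_j$. Here we use that any essential spectrum lies at or above $1+\mu_{n+m}(\omega)$. Let $\Pi$ be the corresponding spectral projection, and let $q(u)=a(u,u)-\lambda\|u\|^2$.

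Take $\varphi\in E$ with $\|\varphi\|=1$. Write $U=U_\varphi$ and $h=\varphi-U$, and evaluate all forms at $\varphi$. By the definitions and (7),
$$|\Lambda|\le\lambda G,\qquad G\le\lambda^2\eta^2,\qquad\|U\|^2\le\lambda^2\eta^2G.\tag{9}$$
By (5), $(A_\omega-\lambda)h=\lambda U$. By (6) with $z=\varphi$, $\lambda\int_\omega U\varphi=-\Lambda$. Consequently
$$q(h)=-\Lambda-\lambda\|U\|^2,\qquad \|h\|^2=1-\int_K\varphi^2+\frac{2\Lambda}{\lambda}+\|U\|^2.\tag{10}$$

Let $h^\perp=(1-\Pi)h$. Since $(A_\omega-\lambda)h^\perp=\lambda(1-\Pi)U$, the spectral theorem gives
$$\|h^\perp\|\le\frac\lambda\gamma\|U\|,\qquad|q(h^\perp)|\le\frac{\lambda^2}\gamma\|U\|^2 .$$
Thus $\|\Pi h\|^2=1+O(G)$. For small $\eta_0$, the linear map $\varphi\mapsto\Pi h$ is therefore an isomorphism from $E$ onto $\operatorname{Ran}\Pi$. Since $q(\Pi h)=q(h)-q(h^\perp)$,
$$-\frac{q(\Pi h)}{\|\Pi h\|^2}=\Lambda+O\big(\|U\|^2+G|\Lambda|\big)=\Lambda+O(\eta^2G).\tag{11}$$
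The $\delta_j$ are the eigenvalues of $-q$ on $\operatorname{Ran}\Pi$. The Courant–Fischer principle now gives (2).

Finally, $\|h^\perp\|_{H^1}^2=q(h^\perp)+\lambda\|h^\perp\|^2\le C\|U\|^2$. Since $|\Lambda|\le\lambda\|U\|$, we also have $\|\Pi h\|=1+O(\|U\|+\int_K\varphi^2)$. So $\psi=\Pi h/\|\Pi h\|$ satisfies the eigenfunction estimate.

### 2.4. Part (c)

Let $V_\varepsilon\subset H^1(\Omega)$ consist of the functions that vanish near $K_\varepsilon$. By (Cap), there are $u_\varepsilon\to0$ in $H^1$ with $u_\varepsilon=1$ near $K_\varepsilon$. Using $z(1-u_\varepsilon)$, we see that $\operatorname{dist}_{H^1}(z,V_\varepsilon)\to0$ for $z\in C^\infty(\overline\Omega)$.

Distance functions are 1-Lipschitz. So, by density, this convergence is uniform on the precompact subset $\{\|Az\|\le1\}$ of $H^1(\Omega)$.

The functional $L_\varphi$ has norm $T^{1/2}$ and vanishes on $V_\varepsilon$. Hence (6) gives $\|U\|\le(o(1)+\eta)T^{1/2}$. The first error term in (11) is then $o(T+|Q|)$, which proves (1).

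### 2.5. Part (d)

The holes are many thin rods parallel to $\nabla\varphi$. Let $\Omega'=(0,1)^{N-1}$ and $\Omega=(0,\pi)\times\Omega'$. Then $\mu_1=1$ is simple, with $\varphi=\sqrt{2/\pi}\cos x_1$.

Divide $\Omega'$ into $l^{N-1}$ equal cubes. Let $S$ be the union of equal closed balls, one at the centre of each cube, with $|S|=\varepsilon$ small. Put
$$J=[\tfrac\pi6,\tfrac\pi3]\cup[\tfrac{2\pi}3,\tfrac{5\pi}6],\qquad K=J\times S .$$
Since $\int_J\cos2x=\int_J\cos x=0$, we have $Q(\varphi)=0$ and $\int_K\varphi=0$.

*Hypothesis (H).* Annuli in $\mathbb R^{N-1}$ are connected. Around each ball, subtract the mean over the surrounding annulus, reflect inwards, cut off, and add the mean back. By the Poincaré inequality and scaling, this gives a linear extension operator from $\Omega'\setminus S$ to $\Omega'$ that is bounded in both $L^2$ and $H^1$, uniformly in $l$ and $\varepsilon$.

Apply it to $v\in H^1(\omega)$ on every slice $x_1=\text{const}$. This gives $\tilde v\in H^1(\Omega)$ with $\tilde v=v$ outside $(0,\pi)\times S$. Extend $v-\tilde v$ from $((0,\pi)\setminus J)\times\Omega'$ to $\Omega$ by reflection and a fixed cutoff in $x_1$. The result still vanishes outside $(0,\pi)\times S$. Adding $\tilde v$ gives a uniformly bounded extension of $v$.

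*Choice of $l$.* For fixed $\varepsilon$, $1_S\to\varepsilon$ weakly-$*$ as $l\to\infty$. The trace maps, the embedding $H^1\to L^2$ and the map $A^{-1}:L^2\to H^1$ are compact. So we can choose $l=l(\varepsilon)$ such that
$$\Big|\int_Sv(b,\cdot)\Big|\le C\varepsilon\|v\|_{H^1(\Omega)},\qquad\int_Kv^2\le2\varepsilon\|v\|^2_{H^1(\Omega)},\qquad\int_K|\nabla w|^2\le2\varepsilon\|Aw\|^2$$
for all $b\in\partial J$, $v\in H^1(\Omega)$ and $w\in D(A)$.

By (4) and the extension property, the last two bounds give $\eta^2\le C\varepsilon$. Since $L_\varphi(v)=-\int_K\partial_1(\varphi'v)$ for $v\in H^1(\Omega)$, the first gives $T(\varphi)\le C\varepsilon^2$.

*The discrepancy.* Fix $z=z(x_1)\in C_c^\infty(0,\pi)$ equal to $1$ at $\pi/6$ and to $0$ at the other points of $\partial J$. Then $L_\varphi(z)=\varepsilon\varphi'(\pi/6)$ and $|a(U_\varphi,U_z)|\le C\varepsilon^{3/2}$. By (6), $\|U_\varphi\|\ge c\varepsilon$.

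Moreover $\int_\omega h=a(h,1)=2\int_\omega\varphi=0$, so $h$ is a test function for $\mu_1(\omega)$. By (10),
$$\delta_1\ge-\frac{q(h)}{\|h\|^2}=\big(T+2\|U_\varphi\|^2\big)(1+O(\varepsilon))\ge T+c'\varepsilon^2 .$$
Since $Q=0$, $T\le C\varepsilon^2$ and $0<\eta^2G\le C\varepsilon^2$, both claims follow. ∎

## 3. Proofs of Theorems 3(a) and 2

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$.

**Lemma 6.** Let $K\subset Z$ be compact, with $\eta$ small. For every harmonic polynomial $P$,
$$M_K(P)=(1+O(\eta))\Big(T(\chi P)+\int_K|\nabla P|^2\Big),$$
with constants depending only on $\Omega$ and $\chi$.

*Proof.* Write $U=U_{\chi P}$ and $T=T(\chi P)$, and let $H$ be the bracket on the right. By (7), $\|U\|\le\eta\sqrt H$. Also $\ell_P(v)=L_{\chi P}(v|_\omega)$. Testing $\tau_K$ with $\chi U$ gives
$$\tau_K(P)\ge2T-(\sqrt T+C\eta\sqrt H)^2\ge T-C'\eta H .$$

By (8), $\mu_1(\omega)\ge\mu_1/2$, so $\omega$ satisfies a uniform Poincaré inequality. By (4), $L_{\chi P}(1)=0$. If $\bar v$ is the mean of $v$ on $\omega$, then
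$$\ell_P(v)=a(U,v-\bar v)\le(\sqrt T+C\eta\sqrt H)\|\nabla v\| .$$
Hence $\tau_K(P)\le T+C'\eta H$. ∎

### 3.1. The limit measures

Take a stable sequence with $\rho=\rho(K)>0$. Call a sequence $u\in H^1(\omega)$ *small* if $\|u\|_{H^1}=O(\sqrt\rho)$ and $\|u\|=o(\sqrt\rho)$. For small $u,v$ and fixed $f,g\in C^1(\overline\Omega)$, the product rule gives
$$a(fu,gv)=\int_\omega fg\,\nabla u\cdot\nabla v+o(\rho).\tag{12}$$

Put $U_i=U_{\chi x_i}$ for $i=1,\dots,N$. These are small by Lemma 6 and (7). After passing to a subsequence, we have weak-$*$ limits on $\overline\Omega$:
$$\rho^{-1}1_K\,dx\to\theta,\qquad\rho^{-1}\big(1_KI+1_\omega(\nabla U_i\cdot\nabla U_j)_{ij}\big)dx\to M .$$
Clearly $M\ge0$, and $\operatorname{tr}M(\overline\Omega)=1$ by Lemma 6. If $f$ vanishes near $Z$, then $a(U_i,fU_i)=0$ by (4). So (12) shows that $M$ is supported in $Z$.

Let $\varphi\in E$ and $f_i=\chi\,\partial_i\varphi$. The fields $\chi\nabla\varphi$ and $\sum_if_i\nabla(\chi x_i)$ agree near $K$. Hence, for all $v\in H^1(\omega)$,
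$$a(U_\varphi,v)=L_\varphi(\chi v)=\int_\omega\operatorname{div}(v\chi\nabla\varphi)=\sum_ia(U_i,f_iv).\tag{13}$$
Thus $G(\varphi)=O(\rho)$, and $U_\varphi$ is small by (7). Using (13) and (12) alternately,
$$\begin{aligned}T(\varphi)&=\sum_ia(U_i,f_iU_\varphi)=\sum_ia(U_\varphi,f_iU_i)+o(\rho)\\&=\sum_{i,j}a(U_j,f_jf_iU_i)+o(\rho)=\sum_{i,j}\int_\omega f_if_j\,\nabla U_i\cdot\nabla U_j+o(\rho).\end{aligned}$$
So $\Lambda/\rho\to\Lambda_{\theta,M}$ on $E$, and (2) gives (3). The subsequence does not depend on $\mu$.

### 3.2. Admissibility

We use a comparison field of Hashin–Shtrikman type. Let $p=(1-\Delta)^{-1}1_K$ on $\mathbb R^N$. Then $\|p\|_{H^2}\le C|K|^{1/2}\le C\sqrt\rho$. By Sobolev's inequality and $|K|\to0$,
$$\|p\|_{H^1}^2=\int_Kp=o(|K|^{1/2})\|p\|_{H^1}.$$
Hence $\|p\|_{H^1}=o(\sqrt\rho)$.

Along a further subsequence, $\rho^{-1}(\nabla\partial_ip\cdot\nabla\partial_jp)_{ij}\,dx$ converges weakly-$*$ in $\Omega$ to a matrix measure $\Theta\ge0$. For $f\in C_c^\infty(\Omega)$, two integrations by parts and the equation $\Delta p=p-1_K$ give
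$$\int f|D^2p|^2=\int f(\Delta p)^2+o(\rho)=\int_Kf+o(\rho).$$
Therefore $\operatorname{tr}\Theta=\theta$.

Fix $\xi,y\in\mathbb R^N$, and put $u=\sum\xi_iU_i$ and $v=y\cdot\nabla p$. For $g\in H_0^1(\Omega)$,
$$a(u,g)=-\int_K\xi\cdot\nabla g,\qquad\int_\Omega(\nabla v\cdot\nabla g+vg)=-\int_Ky\cdot\nabla g .$$
Taking $g=f^2v$ yields
$$\int_\omega f^2\nabla u\cdot\nabla v=-\int_Kf^2\xi\cdot\nabla v+o(\rho),\qquad\int_\Omega f^2|\nabla v|^2=-\int_Kf^2y\cdot\nabla v+o(\rho).$$
Expanding the squares, we obtain
$$\begin{aligned}0&\le\int_\omega f^2|\nabla u-\nabla v|^2+\int_Kf^2|\xi-y-\nabla v|^2\\&=\int_\omega f^2|\nabla u|^2+|\xi-y|^2\int_Kf^2-\int_\Omega f^2|\nabla v|^2+o(\rho).\end{aligned}$$
Divide by $\rho$ and pass to the limit. As measures,
$$\xi\cdot M\xi\ge(2\xi\cdot y-|y|^2)\,\theta+y\cdot\Theta y .$$

Let $Y$ be a Borel set with $t=\theta(Y)>0$, and put $d=\Theta(Y)/t$. Then $d\ge0$, $\operatorname{tr}d=1$, and
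$$\xi\cdot M(Y)\xi\ge t\big(2\xi\cdot y-y\cdot(I-d)y\big)\qquad\text{for all }\xi,y.$$
This forces $I-d$ to be invertible and $M(Y)\ge t(I-d)^{-1}$. Hence $M(Y)\ge tI$ and $t\operatorname{tr}M(Y)^{-1}\le\operatorname{tr}(I-d)=N-1$. Theorem 3(a) is proved. ∎

### 3.3. Proof of Theorem 2

For a positive definite matrix, $\operatorname{tr}M\cdot\operatorname{tr}M^{-1}\ge N^2$. So every admissible pair has $\theta(Z)\le(N-1)/N^2$, that is,
$$1-N\theta(Z)\ge1/N.\tag{14}$$

Let $(\varphi_j)$ be an orthonormal eigenbasis, and let $e_t(x,y)=\sum_je^{-t\mu_j}\varphi_j(x)\varphi_j(y)$ be the heat kernel. For $t>0$ the series converges locally uniformly with all derivatives, by Weyl's law and interior estimates.

We use Kac's principle of not feeling the boundary. Extend the difference between $e_t$ and the Euclidean heat kernel by zero to $t\le0$. Both kernels have the same initial value, so this difference is a distributional solution of $(2\partial_t-\Delta_x-\Delta_y)u=0$ in $\mathbb R\times\Omega\times\Omega$. By hypoellipticity it is smooth.

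Put $c_t=(4\pi t)^{-N/2}/(2t)$. Differentiating on the diagonal gives, uniformly on $Z$ as $t\to0$,
$$\sum_je^{-t\mu_j}\nabla\varphi_j\otimes\nabla\varphi_j=c_tI+O(1),\qquad\sum_je^{-t\mu_j}\mu_j\varphi_j^2=Nc_t+O(1).$$
Hence, uniformly over admissible pairs,
$$\sum_je^{-t\mu_j}\Lambda_{\theta,M}(\varphi_j)=c_t(1-N\theta(Z))+O(1),$$
where $\mu=\mu_j$ in the $j$-th term. The term $j=0$ vanishes. By (14), we can fix $t$, and then $k$ with $\mu_k<\mu_{k+1}$, so that
$$\sum_{j=1}^ke^{-t\mu_j}\Lambda_{\theta,M}(\varphi_j)\ge1\qquad\text{for every admissible pair.}$$

On each eigenspace, the trace of $\Lambda_{\theta,M}$ is the sum of the limits in (3). So at least one of the $k$ limits belonging to $\mu_1,\dots,\mu_k$ is at least $1/k$. All of them are bounded in modulus by a constant $C_0(\Omega,Z)$.

Take $c=1/(2k)$ and $C=C_0+1$. A sequence with $\rho>0$ violating Theorem 2 would contradict Theorem 3(a). If $\rho=0$, then $|K|=0$ and $U_i=0$ by Lemma 6. In that case $G=0$ on every eigenspace by (13), and the shifts vanish by (2). ∎

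## 4. Proofs of Theorems 4, 3(b) and 5

### 4.1. Theorem 4

Put $V=\sum r_i^N$, $W=\bigcup B(x_i,2r_i)$ and
$$\sigma=\max_ir_i+\sup\{\|u\|_{L^2(W)}:\|u\|_{H^1(\Omega)}\le1\}.$$
Since $|W|\le C\kappa^{-N}$, Sobolev's inequality gives $\sigma\to0$. We claim that
$$T(w)^{1/2}\le C\big(\|\nabla w\|_{L^2(W)}+\sigma\|\Delta w\|_{L^2(W)}\big)\qquad(w\in D(A)).\tag{15}$$

Let $v\in H^1(\omega)$, and let $c_i$ be its mean on $B(x_i,2r_i)\setminus K$. Let $\zeta_i$ be a cutoff supported in $B(x_i,2r_i)$, equal to $1$ on $B(x_i,r_i)$, with $|\nabla\zeta_i|\le C/r_i$. Put $v'=\sum\zeta_i(v-c_i)$. By the Poincaré inequality,
$$\|\nabla v'\|\le C\|\nabla v\|,\qquad\|v'\|\le C\sigma\|\nabla v\| .$$
The function $v''=v-v'$ equals $c_i$ near the $i$-th hole. Extended by these constants, it satisfies $\|v''\|_{H^1(\Omega)}\le C\|v\|_{H^1(\omega)}$. By (4),
$$L_w(v)=L_w(v')-\int_Kv''\Delta w ,$$
which proves (15).

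Interior $H^2$ regularity gives $\|w\|_{H^1(W)}\le C\sigma\|Aw\|$. So (15) gives $\eta\le C\sigma$, and the family is stable.

Next fix $w\in D(A)\cap C^\infty(\Omega)$ and put $\xi_i=\nabla w(x_i)$. We show that
$$T(w)=\sum_ir_i^N\,\xi_i\cdot\tau_{\Sigma_i}\xi_i+o(V).\tag{16}$$
Let $\tilde w$ be smooth, supported in $\bigcup B(x_i,3r_i)$, and equal to $\xi_i\cdot(x-x_i)$ on $B(x_i,2r_i)$. By (15), $T(w-\tilde w)=O(\sigma^2V)$. So it suffices to compute
$$T(\tilde w)=\sup_v\big(2L_{\tilde w}(v)-a(v,v)\big).$$
On $B(x_i,\kappa r_i)$ write $v(x)=r_ig_i((x-x_i)/r_i)$. Then $L_{\tilde w}(v)=\sum r_i^N\ell_{\xi_i}(g_i)$, where $\ell_{\xi_i}$ is the functional associated with $\Sigma_i$ and $P=\xi_i\cdot x$.

*Lower bound.* For each shape, $\ell_\xi(g)=\int X_\xi\cdot\nabla g$, where $X_\xi$ is linear in $\xi$ and lies in the $L^2$-closure of the gradients. Thus
$$2\ell_\xi(g)-\|\nabla g\|^2=\xi\cdot\tau_\Sigma\xi-\|\nabla g-X_\xi\|^2 .$$
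Given $\alpha>0$, choose $g_\xi\in H^1(\mathbb R^N\setminus\Sigma)$, linear in $\xi$ and supported in a fixed ball, with $\|\nabla g_\xi-X_\xi\|^2\le\alpha|\xi|^2$. For large $\kappa$ take $g_i=g_{\xi_i}$, and $v=0$ outside the balls. Then $\|v\|^2=o(V)$. This gives "$\ge$" in (16) up to $C\alpha V$, and $\alpha$ is arbitrary.

*Upper bound.* Let $g\in H^1(B_\kappa\setminus\Sigma)$. Some dyadic annulus in $B_\kappa\setminus B_2$ carries at most a fraction $C/\log\kappa$ of its Dirichlet energy. Subtract the mean of $g$ on that annulus and cut off across it. This does not change $\ell_\xi(g)$, and it multiplies the energy by at most $1+C/\log\kappa$. Hence
$$2\ell_\xi(g)-\int_{B_\kappa\setminus\Sigma}|\nabla g|^2\le\Big(1+\frac C{\log\kappa}\Big)\xi\cdot\tau_\Sigma\xi .$$
Summing over the disjoint balls completes the proof of (16).

For $\varphi\in E$, continuity gives
$$Q(\varphi)=\sum_ir_i^N|\Sigma_i|\big(|\nabla\varphi(x_i)|^2-\mu\varphi(x_i)^2\big)+o(V).$$
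Since $G(\varphi)=O(V)$, Theorem 4 follows from (2) and (16). ∎

Apply (16) to $\chi$ times the coordinate functions. With Lemma 6, this also gives
$$\rho(K)=\sum_ir_i^N\operatorname{tr}M_{\Sigma_i}+o(V).\tag{17}$$

### 4.2. Theorem 3(b)

Let $\Sigma$ be an ellipsoid with semi-axes $a_i$ along the coordinate axes. By Dirichlet's classical formula, its Newtonian potential $p$, with $-\Delta p=1_\Sigma$, has constant Hessian $-d$ in $\Sigma$. The matrix $d$ is diagonal, with
$$d_i=\frac{a_1\cdots a_N}2\int_0^\infty\frac{ds}{(s+a_i^2)\prod_l(s+a_l^2)^{1/2}},\qquad\sum_id_i=1 .$$
It follows that, for $g\in H^1(\mathbb R^N)$,
$$\int_{\mathbb R^N\setminus\Sigma}\nabla\partial_ip\cdot\nabla g=-(1-d_i)\int_\Sigma\partial_ig=(1-d_i)\,\ell_{e_i}(g).$$
Since $\partial_ip=O(|x|^{1-N})$ can be cut off at infinity, $X_{e_i}=\nabla\partial_ip/(1-d_i)$. This gives the classical formulas
$$\tau_\Sigma=|\Sigma|\,d(I-d)^{-1},\qquad M_\Sigma=|\Sigma|(I-d)^{-1}.$$

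*Every positive definite $d$ of trace one occurs.* By rotation we may prescribe positive diagonal entries $\alpha_i$ with sum $1$. For $N=2$, use $d_1=a_2/(a_1+a_2)$. For $N\ge3$, minimize the lower semicontinuous function
$$\Phi(b)=\int_0^\infty\prod_l(s+b_l)^{-1/2}\,ds\qquad\text{on }\Big\{b\ge0,\ \sum\alpha_lb_l=1\Big\}.$$
If two coordinates vanish, then $\Phi=\infty$. If exactly one vanishes, raising it to $h$ lowers $\Phi$ by at least $c\sqrt h$, while restoring the constraint costs $O(h)$. So the minimizer is interior. The Lagrange condition says that $d_i=\alpha_i$ for $a_i=\sqrt{b_i}$.

*Finite sums of pairs $(|\Sigma|,M_\Sigma)$ approximate every element of $\mathcal C$.* Take $d=\operatorname{diag}(1-(N-1)s,s,\dots,s)$ and $|\Sigma|=(N-1)s$. As $s\to0$, the pair tends to $(0,e_1\otimes e_1)$. Rotations, dilations and sums give every $(0,M)$ with $M\ge0$.

Now let $(t,M)\in\mathcal C$ with $t>0$. Then $d'=I-tM^{-1}$ satisfies $0\le d'<I$ and $\operatorname{tr}d'\ge1$. With $d=d'/\operatorname{tr}d'\le d'$,
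$$(t,M)=\big(t,\,t(I-d)^{-1}\big)+(0,M'),\qquad M'\ge0 .$$
The first summand is a limit of ellipsoid pairs, which proves the claim.

Finally let $(\theta,M)$ be admissible. Partition $Z$ into finitely many Borel sets of small diameter, and apply the claim to each. This approximates $(\theta,M)$ weakly-$*$ by finite sums of point masses $(|\Sigma_i|,M_{\Sigma_i})$, placed at distinct points $x_i$ arbitrarily close to $Z$.

Fix such an approximation $(\theta',M')$. Apply Theorem 4 and (17) to $\bigcup_i(x_i+\varepsilon\Sigma_i)$, with $\kappa=\varepsilon^{-1/2}$ and a slightly larger $Z$. We obtain $\eta\to0$ and
$$\delta_j/\rho\to\beta_j(\Lambda_{\theta',M'})\big/\operatorname{tr}M'(\Omega)$$
for every eigenvalue. As the approximation improves, the right side tends to $\beta_j(\Lambda_{\theta,M})$. A diagonal sequence therefore has $\eta\to0$ and satisfies (3). ∎

### 4.3. Theorem 5

Let $x_0=0$, and let $Z$ be a small closed ball around it. Section 4.1 applies, so $\eta\to0$ and (15) holds. For $\varphi=\sum\varphi_l\in E$ put
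$$\varphi^\varepsilon=\sum_l\varepsilon^{1-l-N/2}\varphi_l,\qquad P^\varepsilon(x)=\varepsilon^{1-N/2}(P\varphi)(x/\varepsilon).$$
On $B_{2\varepsilon}$, Taylor's formula gives
$$\nabla(\varphi^\varepsilon-P^\varepsilon)=O(\varepsilon^{1-N/2}),\qquad\varphi^\varepsilon=\varepsilon^{-N/2}(\varphi(0)+O(\varepsilon)).$$
Also $\Delta(\varphi^\varepsilon-P^\varepsilon)=-\mu\varphi^\varepsilon$. So (15) gives $T(\varphi^\varepsilon-\chi P^\varepsilon)\to0$.

By scaling, $M_{\varepsilon\Sigma}(P^\varepsilon)=M_\Sigma(P\varphi)$. Lemma 6 now yields $\Lambda(\varphi^\varepsilon)\to\Lambda_0(\varphi)$ and $G(\varphi^\varepsilon)=O(1)$. Hence both forms $\Lambda_\pm=\Lambda\pm C\eta^2G$ in (2) satisfy $\Lambda_\pm(\varphi^\varepsilon)\to\Lambda_0(\varphi)$.

Let $t>0$ not be an eigenvalue of $S_k$. The map $\varphi\mapsto\varphi^\varepsilon$ is invertible. By Sylvester's law of inertia, the number of eigenvalues of $\Lambda_\pm$ above $t\varepsilon^{N+2k-2}$ equals the positive index $n_+$ of the form
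$$\Lambda_0(\varphi)+o(1)\|\varphi\|^2-t\sum_l\varepsilon^{2(k-l)}\|\varphi_l\|^2 .$$
The block with $l>k$ tends to $-\infty$. Eliminating it adds no positive directions and changes the remaining block by $o(1)$. That block converges to $\Lambda_0(\varphi)-t\|\varphi_k\|^2$ on $F_{<k}\oplus F_k$, which is nondegenerate.

So, for small $\varepsilon$, both signs give the same count. By (2),
$$\#\{j:\delta_j>t\varepsilon^{N+2k-2}\}=n_+(\Lambda_0|_{F_{<k}})+\#\{\text{eigenvalues of }S_k\text{ above }t\}.$$
Taking $t$ just above and just below $s$ proves the assertion for $s>0$. For $s<0$, apply the same argument to $-\Lambda_\pm$.

If $\Lambda_0$ is nondegenerate on every $F_{<k}$, then every $S_k$ is nonsingular. We then obtain $\sum_k\dim F_k=m$ branches.

It remains to check the two sufficient conditions. The map $P$ is injective on $\{\varphi\in E:\varphi(0)=0\}$, and $P\varphi$ has no constant term. So $\Lambda_0$ is positive definite on this subspace when $|\Sigma|>0$. This settles the first case.

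In the second case, projecting onto $F_1$ gives $\varphi_*\in F_1$ with $\varphi_*(0)\ne0$ and $P\varphi_*=0$. Then $\Lambda_0(\varphi_*)<0$, and the $\Lambda_0$-orthogonal complement of $\varphi_*$ is $\{\varphi(0)=0\}$. So $\Lambda_0$ is nondegenerate on every subspace containing $\varphi_*$. ∎
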